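\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\1{\mathbf{1}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\fE{\mathfrak{E}}

\title{\bf Scaling limits of infinite particle systems of long range jumps with logarithmic interaction:\\ multiplicative chaos and freezing\footnote{2020 \textit{Mathematics Subject Classification}. Primary 60K35; Secondary 60J76, 60G57, 60B20.}\ \footnote{\textit{Key words and phrases}. Interacting L\'evy processes, equilibrium fluctuations, Sine$_\beta$, Ginibre random point field, Gaussian multiplicative chaos.}}
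\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equilibrium density fluctuations of infinite systems of jumping particles in $\R^d$, $d=1,2$, with logarithmic interaction at inverse temperature $\beta$. The results apply to the Sine$_\beta$ and Ginibre random point fields. When the jump range tends to infinity there is a sharp transition at $\beta=2d$. Below it, the fluctuation field converges to a non-Gaussian pure jump Markov process, which preserves the log-correlated Gaussian field and whose rates are given by Gaussian multiplicative chaos. At and above it, the field is frozen. For interacting $\alpha$-stable particles on the space scale $R$ and the time scale $R^{\alpha-d}$, we prove tightness for $\beta<2d$ and identify the jump rates of every limit. We also prove freezing for $\beta\ge d+\max(d,\alpha)$.
\end{abstract}

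\section{Introduction}

Equilibrium fluctuations of conservative reversible particle systems have been studied since the 1980s. Away from critical points the usual limit is an Ornstein--Uhlenbeck process. Spohn proved this for interacting Brownian particles with a short range potential \cite{Sp86}, and for Dyson's model \cite{Sp98}, in which the potential is logarithmic. In this paper we show that the answer changes when logarithmically interacting particles move by long jumps.

Let $\mu$ be an infinite log-gas in $\R^d$ at inverse temperature $\beta$, such as Sine$_\beta$ ($d=1$) or the Ginibre random point field ($d=\beta=2$). In the configuration $\xi$, a particle at $x$ jumps to $y$ at the rate
\begin{equation}\label{rate}
\nu(x,y)\{1+r(\xi;x,y)\},\qquad r(\xi;x,y)=\prod_{u\in\xi\setminus x}\frac{|y-u|^\beta}{|x-u|^\beta},
\end{equation}
where $\nu$ is symmetric and the product is suitably renormalized. The choice $\nu=|x-y|^{-d-\alpha}$ gives interacting $\alpha$-stable particles. Esaki \cite{E} constructed these processes by means of Dirichlet forms, and Esaki and Tanemura \cite{ET} studied their stochastic differential equations.

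For Gibbs measures with integrable potentials, such dynamics were constructed by Kondratiev, Lytvynov and R\"ockner \cite{KLR}. At low activity they approach Glauber dynamics when the jump range tends to infinity \cite{FKL}. That limit is not available here. As noted in \cite[Section 3.3]{E}, the Glauber generator cannot be defined for the Ginibre field, whose reduced Palm measures are singular to it \cite{OS}. To our knowledge, no scaling limit of the density field has been obtained for \eqref{rate}.

Two features determine the limit. First, a smooth linear statistic of a log-gas on a scale $R$ has fluctuations of order one, so a single jump of length $R$ remains visible as $R\to\infty$. Second, $r$ is the exponential of a logarithmically correlated field, so it does not average out. Let $X$ be the Gaussian limit of the static fluctuations. We find that the limiting dynamics consists of the jumps
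\[
X\ \longrightarrow\ X+\delta_y-\delta_x\qquad\text{at the rate}\qquad \psi(x,y)\{dx\,dy+W(X;dx\,dy)\},
\]
where $\psi$ is the rescaled kernel and $W$ is a Gaussian multiplicative chaos built from $X$.

For $\beta<2d$, Theorem \ref{T1} gives tightness and shows that every limit is a jump process with these rates. It covers all $\alpha\in(0,2)$. For bounded kernels of range $R$, Theorem \ref{T2} shows that the limit is unique and Markov. Theorem \ref{T3} shows that the field does not move on this time scale if $\beta\ge d+\max(d,\alpha)$. The transition is therefore exactly at $\beta=2d$ for kernels of range $R$, and for stable kernels with $\alpha\le d$. Two questions remain open for the stable kernel: uniqueness of the limit, and the case $d=1<\alpha$, $2\le\beta<1+\alpha$.

Gaussian multiplicative chaos is due to Kahane \cite{Kah}. It is known to arise from characteristic polynomials of circular $\beta$-ensembles \cite{LN} and from regularized potentials of planar Coulomb gases \cite{LLZ}. We need a different static result, Theorem \ref{T4}, because the denominator of $r$ is evaluated at a particle. Its proof uses an exact two-point identity, the thick point truncation of Berestycki \cite{Ber}, and the description of chaos by shifts due to Shamov \cite{Sha}. We use time reversal as in the theory of energy solutions \cite{GJ}. The averaging over boxes in the uniqueness proof is in the spirit of Holley and Stroock \cite{HS}. The proof of freezing shows that the regular part, in the sense of Simon \cite{Sim}, of the formal limiting form is zero.

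Section 2 contains the notation and the theorems, and Section 3 applies them to the Sine$_\beta$ and Ginibre fields. Theorem \ref{T4} is proved in Section 4. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7.

\section{Setup and main results}

Let $d\in\{1,2\}$ and $\beta>0$, and let $\mu$ be a random point field on $\R^d$. For $R\ge1$ let $\mu_R$ be its image under $x\mapsto x/R$. We work in these rescaled coordinates, and put
\[
n=R^d,\qquad X^R(\xi)=\xi-n\,dx .
\]
A jump is an element $z=(x,y)$ of $Z=\{(x,y)\in\R^d\times\R^d;\ x\ne y\}$. We write
\[
dz=dx\,dy,\qquad \bar z=(y,x),\qquad v_z=\delta_y-\delta_x,\qquad \nabla_zF=F(\cdot+v_z)-F .
\]
Positive constants $C,c$ may change from line to line.

Let $\P$ be the law of the centered Gaussian tempered distribution $X$ with covariance
\[
\E[X(f)X(g)]=\sigma(f,g)=\frac1{\beta\pi d}\int_{\R^d}|k|^d\,\hat f(k)\overline{\hat g(k)}\,\frac{dk}{(2\pi)^d},\qquad \hat f(k)=\int e^{-ik\cdot u}f(u)du .
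\]
It is invariant under translations and dilations. Let $\cH$ be the completion of the Schwartz space under $\sigma$. As a state space we fix a Hermite--Sobolev space $S$ of sufficiently negative index. It is a Hilbert space of tempered distributions which carries $\P$, and
\begin{equation}\label{vS}
\|v_z\|_S\le C(1\wedge|x-y|)\{(1+|x|)^{-d}+(1+|y|)^{-d}\}.
\end{equation}

We use the following conditions on $\mu$.
\begin{enumerate}
\item[(A.1)] $\mu$ is translation invariant with intensity one, and its correlation functions are locally bounded. The variance of $\xi(\{|x|\le L\})$ is $O(L^{2d-\delta})$ for some $\delta>0$.
\item[(A.2)] Let $U$ be a ball. Given $\xi(U)$ and the configuration outside $U$, the points in $U$ have a density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_i\omega(x_i)$. The function $\omega:U\to(0,\infty)$ depends measurably on the conditioning.
\item[(A.3)] For $f\in C_0^\infty(\R^d)$, the law of $X^R(f)$ under $\mu_R$ converges to $N(0,\sigma(f,f))$ as $R\to\infty$.
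\item[(A.4)] For $f\in C_0^\infty(\R^d)$, $\ \E[e^{X^R(f)}]\le e^{\sigma(f,f)/2}$.
\end{enumerate}
By dilation invariance of $\sigma$, (A.4) does not depend on $R$.

The jump kernel $\psi\ge0$ is a measurable function on $Z$ with $\psi(\bar z)=\psi(z)$. We use two conditions on it.
\begin{enumerate}
\item[(B.1)] $\psi(x,y)\le C|x-y|^{-d-\alpha}$ for some $\alpha\in(0,2)$.
\item[(B.2)] $\psi$ is bounded, and $\psi(x,y)=0$ for $|x-y|>1$.
\end{enumerate}
Condition (B.2) implies (B.1) for every $\alpha$.

In the setting of (A.2), put $w_\zeta(u)=\omega(u)\prod_{u'\in\zeta\cap U}|u-u'|^\beta$. For $x\in\xi\cap U$ and $y\in U$ define
\[
r(\xi;x,y)=\frac{w_{\xi-\delta_x}(y)}{w_{\xi-\delta_x}(x)},\qquad
\ell_R(\xi;dz)=\frac1n\xi(dx)dy,\qquad W_R(\xi;dz)=r(\xi;x,y)\ell_R(\xi;dz).
\]
Exchanging $x$ and $y$ in the conditional density gives, for measurable $\Phi\ge0$,
\begin{equation}\label{bal}
\E\int\Phi(\xi,z)W_R(\xi;dz)=\E\int\Phi(\xi-v_z,z)\ell_R(\xi;d\bar z).
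\end{equation}
This identity determines $r$ almost everywhere. Hence $r$ does not depend on $U$, and it is covariant under translations and under the rescaling.

On local smooth functions consider the form
\[
\fE_R(F,F)=\E\int(\nabla_zF(\xi))^2\psi(z)\ell_R(\xi;dz).
\]
It is twice the form of \cite{E} with $\nu=\psi/n$. By \eqref{bal}, the law of the configuration after a jump is absolutely continuous with respect to $\mu_R$, so Fatou's lemma shows that $\fE_R$ is closable. By \cite[Theorem 2.1]{E}, under (A.1) and (B.1) its closure is a quasi-regular Dirichlet form. Let $\Xi^R_t$ be the associated reversible process, started from $\mu_R$. Our object is the fluctuation field
\[
X^R_t=\Xi^R_t-n\,dx .
\]

We next define the limiting rates. Put
\[
g_z(u)=\beta\log\frac{|u-x|}{|u-y|},\qquad\text{so that}\qquad \hat g_z(k)=\beta\pi d\,|k|^{-d}\,\hat v_z(k).
\]
Let $g_z^m\in\cH$ have Fourier transform $\hat g_z\1(|k|\le m)$. Then $\sigma(f,g_z^m)=v_z(f)$ whenever $\hat f$ is supported in $\{|k|\le m\}$. The measures
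\[
W^m(X;dz)=\exp\{-X(g_z^m)-\tfrac12\sigma(g_z^m,g_z^m)\}\,dz
\]
form a martingale in $m$ under $\P$. Their almost sure vague limit on $Z$ is the multiplicative chaos $W(X;dz)$.

\begin{defi}\label{sol}
A c\`adl\`ag $S$-valued process $(X_t)_{t\ge0}$ is a \emph{solution} for the kernel $\psi$ if the following hold.
\begin{enumerate}
\item[(1)] It is stationary and invariant in law under time reversal, and $X_0$ has law $\P$.
\item[(2)] All its jumps are of the form $v_z$. In the natural filtration, their counting measure $\cN(dt,dz)$ has the compensator $\psi(z)\{dz+W(X_t;dz)\}dt$.
\item[(3)] For each $t$, with $K_L=\{z;\ |x|,|y|\le L,\ |x-y|\ge1/L\}$,
\[
X_t-X_0=\lim_{L\to\infty}\int_{(0,t]\times K_L}v_z\,\cN(ds,dz)\qquad\text{in probability.}
\]
\end{enumerate}
\end{defi}

The main results are the next three theorems.

\begin{theorem}\label{T1}
Suppose that (A.1)--(A.4) and (B.1) hold and that $\beta<2d$. Then every sequence $R\to\infty$ has a subsequence along which $X^R$ converges in law in the Skorokhod space $D([0,\infty),S)$. Every limit is a solution for $\psi$. If $f\in C_0^\infty(\R^d)$ and $\int v_z(f)^2\psi\,dz>0$, then the limit $(X_t(f))_{t\ge0}$ is not a Gaussian process.
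\end{theorem}

\begin{theorem}\label{T2}
Suppose that (A.1)--(A.4) and (B.2) hold and that $\beta<2d$. Then the solution for $\psi$ is unique in law and is a Markov process. Hence $X^R$ converges to it as $R\to\infty$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that (A.1)--(A.3) and (B.1) hold and that $\beta\ge d+\max(d,\alpha)$. Then $X^R_t(f)-X^R_0(f)\to0$ in probability for all $t\ge0$ and $f\in C_0^\infty(\R^d)$. Under (B.2) this holds for all $\beta\ge2d$.
\end{theorem}

The first two theorems rest on the convergence of the jump rates.

\begin{theorem}\label{T4}
Suppose that (A.1)--(A.4) hold and that $\beta<2d$. Then, under $\mu_R$, $(X^R,W_R)$ converges in law to $(X,W(X))$, with the vague topology for measures on $Z$. For compact $K\subset Z$, the masses $W_R(K)$ are uniformly integrable along every sequence $R\to\infty$. For measurable $\Phi\ge0$,
\begin{equation}\label{gbal}
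\E\int\Phi(X,z)W(X;dz)=\int\E[\Phi(X-v_z,z)]\,dz .
\end{equation}
Moreover there is $q\in(1,2]$ such that, uniformly over unit cubes $Q$,
\begin{equation}\label{qmom}
\E\big[W(X;\{z;\ x\in Q,\ |x-y|\le1\})^q\big]\le C.
\end{equation}
\end{theorem}

\section{Applications}

\subsection{Sine$_\beta$ and Ginibre random point fields}

Both fields are normalized to have intensity one.

Sine$_\beta$ satisfies (A.1)--(A.3) for all $\beta>0$. Its number variance grows at most logarithmically \cite{NV}. By H\"older's inequality and the Selberg--Morris integral, the $k$-point function of the circular $\beta$-ensemble with $N$ points is at most $C_kN^k\prod_{i<j}(N|\theta_i-\theta_j|)^\beta$. Its scaling limit Sine$_\beta$ therefore has locally bounded correlation functions; see also \cite{AN}. Condition (A.2) is the DLR equation of \cite[Theorem 1.1]{DHLM}, and (A.3) is the central limit theorem of \cite{Leb,Lam}. For $\beta\le2$, condition (A.4) is the second assertion of \cite[Theorem 1.6]{Gor}.

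The Ginibre field satisfies (A.1) because it is determinantal with a bounded Hermitian kernel. Condition (A.2) is proved in \cite{BQ}, and (A.3) in \cite{RV}. For (A.4) we use Berman's inequality for the spherical ensemble with $N$ points \cite[Section 1.4]{Berm}:
\[
\log\E\exp\Big\{\sum_if(x_i)-\E\sum_if(x_i)\Big\}\le\frac{N}{N+1}\cdot\frac1{8\pi}\int|\nabla f|^2 .
\]
The integral is conformally invariant, and the Ginibre field is the local limit of the spherical ensemble. Fatou's lemma gives (A.4).

\subsection{Interacting $\alpha$-stable processes}

Let $\Xi_t$ be the equilibrium process with the rates \eqref{rate} and $\nu=|x-y|^{-d-\alpha}$, in the original coordinates. With $\psi=|x-y|^{-d-\alpha}$, the field of Section 2 is
\[
X^R_t(f)=\int f(x/R)\,\{\Xi_{R^{\alpha-d}t}(dx)-dx\}.
\]

\begin{cor}
Let $\alpha\in(0,2)$. For the Ginibre field, and for Sine$_\beta$ with $\beta<2$, the fields $X^R$ are tight as $R\to\infty$. Every limit is a non-Gaussian solution for $\psi=|x-y|^{-d-\alpha}$. For Sine$_\beta$ with $\beta\ge\max(2,1+\alpha)$, the finite dimensional distributions converge to those of a field which is constant in time.
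\end{cor}

For example, Sine$_1$ moves and Sine$_4$ is frozen on this time scale, for every $\alpha$. For Cauchy particles on the line no rescaling of time is needed, and the transition is at $\beta=2$.

\subsection{Jumps of diverging range}

Let $p$ be a bounded, even probability density supported in the unit ball. Let $\Xi_t$ have the rates \eqref{rate} with $\nu=R^{-d}p((x-y)/R)$. This is the scaling of the kernel used in \cite{FKL}. With $\psi=p(x-y)$, the field of Section 2 is
\[
X^R_t(f)=\int f(x/R)\{\Xi_{R^{-d}t}(dx)-dx\}.
\]

\begin{cor}
For the Ginibre field, and for Sine$_\beta$ with $\beta<2$, the field $X^R$ converges in $D([0,\infty),S)$ to the unique solution for $\psi=p(x-y)$. This is a non-Gaussian Markov process. For Sine$_\beta$ with $\beta\ge2$, the finite dimensional distributions converge to those of a field which is constant in time.
\end{cor}

\section{Proof of Theorem \ref{T4}}

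We begin with some elementary estimates. From the formula for $\hat g_z$,
\begin{equation}\label{gm}
|g_z^m(u)-g_z(u)|\le\frac{C}{m\,\mathrm{dist}(u,\{x,y\})},\qquad \|g_z^m-g_z\|_{L^2(\R^d)}^2\le\frac Cm .
\end{equation}
For $z=(x,y)$ and $z'=(x',y')$ put
\[
\kappa(z,z')=e^{v_{z'}(g_z)}=\Big(\frac{|x-y'|\,|x'-y|}{|x-x'|\,|y-y'|}\Big)^\beta .
\]
By \eqref{gm}, $\sigma(g_z^m,g_{z'}^m)\to\log\kappa(z,z')$ locally uniformly where the four points are distinct.

Let $h(u)=\beta\chi(u)\log(1/|u|)\ge0$, where $\chi$ is a smooth radial cutoff, equal to one near $0$ and supported in the unit ball. Let $h_j$ be its mollification at scale $2^{-j}$, and put $h_j^x=h_j(\cdot-x)$. For a dyadic cube $Q$ of side $2^{-j}$ and center $c_Q$, put $h_Q=h_j^{c_Q}$. Then
\begin{gather}
h_j(u)=\beta\log^+\frac1{|u|+2^{-j}}+O(1),\qquad|\nabla h_j(u)|\le\frac{C\,\1(|u|\le2)}{|u|+2^{-j}},\label{h1}\\
\sigma(h_j^x,h_k^y)=\beta\log^+\frac1{|x-y|+2^{-j}+2^{-k}}+O(1).\label{h2}
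\end{gather}
The last line holds because $(\beta\pi d)^{-1}(-\Delta)^{d/2}h$ is $\delta_0$ plus a bounded function. We write $\gamma=\beta\log2$.

By (A.1) and Minkowski's inequality, for every $p<\infty$ and every cube $Q$ of side at least $1/(2R)$,
\begin{equation}\label{count}
\|\xi(Q)\|_{L^p(\mu_R)}\le C_p\,n|Q| .
\end{equation}
By (A.3), $\ell_R\to dz$ vaguely in probability.

Fix disjoint closed cubes $A,B$ of diameter less than one. Constants may depend on them.

\begin{lemma}
For measurable $\Phi\ge0$, with $z,z'$ ranging over $A\times B$,
\begin{multline}\label{two}
\E\iint_{x\ne x'}\Phi(\xi,z,z')W_R(\xi;dz)W_R(\xi;dz')\\
=\E\iint_{y\ne y'}\kappa(z,z')\,\Phi(\xi-v_z-v_{z'},z,z')\,\ell_R(\xi;d\bar z)\ell_R(\xi;d\bar z').
\end{multline}
\end{lemma}

\begin{proof}
Apply (A.2) in a ball containing $A\cup B$, and write $\xi=\zeta+\delta_x+\delta_{x'}$. The factor of the density which depends on $x,x'$ is $w_\zeta(x)w_\zeta(x')|x-x'|^\beta$. Its product with $r(\xi;x,y)r(\xi;x',y')$ equals $\kappa(z,z')w_\zeta(y)w_\zeta(y')|y-y'|^\beta$. This is $\kappa$ times the corresponding factor for $\zeta+\delta_y+\delta_{y'}$.
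\end{proof}

Let $\P_R^*$ be the finite measure $\mu_R(d\xi)W_R(\xi;dz)$ restricted to $z\in A\times B$. Put
\[
N_\delta(z)=\{z'\in A\times B;\ |x'-x|<\delta\text{ or }|y'-y|<\delta\}.
\]
The condition $\beta<2d$ enters through the next lemma.

\begin{lemma}\label{near}
There are $C,c>0$ such that for all $\delta\in(0,1]$ and $\lambda>0$,
\[
\limsup_{R\to\infty}\P_R^*\big(W_R(\xi;N_\delta(z))>\lambda\big)\le C(\delta^c/\lambda)^c .
\]
\end{lemma}

\begin{proof}
Put $\eta=\xi+v_z$. By \eqref{bal}, the distribution of $(\eta,x,y)$ under $\P^*_R$ is $n^{-1}\mu_R(d\eta)\eta(dy)dx$.

\emph{Step 1: distances above $1/R$.} Let $j_R=\lceil\log_2R\rceil$. For $1\le j,k\le j_R$ put
\[
D_{jk}(z)=\{z'\in A\times B;\ 2^{-j}\le|x'-x|<2^{1-j},\ 2^{-k}\le|y'-y|<2^{1-k}\}.
\]
Let $Q_j(y)$ be the dyadic cube of side $2^{-j}$ containing $y$. Fix a small $\e>0$. For $a\ge1$ let $\Omega_a$ be the event that
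\[
X^R(\eta)(h_j^x)\le\e j+a\quad\text{and}\quad X^R(\eta)(h_{Q_j(y)})\ge-\e j-a\qquad\text{for all }j\le j_R .
\]
By (A.4) and \eqref{h2}, $\mu_R(|X^R(h_j^u)|>\e j+a)\le2e^{-c(j+a)}$ for every $u$. We sum over $j$ and over the possible cubes $Q_j(y)$, using \eqref{count} and Schwarz's inequality. This gives
\begin{equation}\label{bad}
\P_R^*(\Omega_a^c)\le Ce^{-ca}.
\end{equation}

We compute $\E_R^*[W_R(D_{jk}(z));\Omega_a]$ by \eqref{two}. On the right side of \eqref{two}, the event $\Omega_a$ is evaluated at $\eta=\xi-\delta_{y'}+\delta_{x'}$. By \eqref{h1}, for $z'\in D_{jk}(z)$ it implies
\[
X^R(\xi)(h_{Q}-h_j^x)\ge(\gamma-\e)(j+k)-2a-C,\qquad Q=Q_k(y).
\]
Fix $x$ and $Q$. By \eqref{h2}, the squared $\sigma$-norm of $h_Q-h_j^x$ is $\gamma(j+k)+O(1)$. So by (A.4) this event has probability at most $Ce^{2a}e^{-(\gamma/2-\e)(j+k)}$.

On $D_{jk}(z)$ we have $\kappa\le C2^{\beta(j+k)}$, and $x'$ ranges over a set of volume at most $C2^{-dj}$. There are at most $C2^{dk}$ cubes $Q$. For each of them, \eqref{count} bounds the number of pairs $(y,y')$ by $C_pn^22^{-2dk}$ in $L^p$. H\"older's inequality now yields
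\begin{equation}\label{Djk}
\E_R^*[W_R(D_{jk}(z));\Omega_a]\le Ce^{2a}\,2^{(\beta-d)(j+k)}e^{-(1-\e)(\gamma/2-\e)(j+k)}\le Ce^{2a}2^{-c(j+k)} .
\end{equation}
The last inequality holds for small $\e$ because $\beta/2<d$.

\emph{Step 2: distances below $1/R$.} We show that $W_R(N_{1/R}(z))\to0$ in $\P^*_R$-measure. We have
\[
r(\xi;x',y')=|x'-y'|^{-\beta}\,\frac{w_\xi(y')}{w_{\xi-\delta_{x'}}(x')},
\]
and the distances between $A$ and $B$ are bounded above and below. Substitute $\xi=\eta-\delta_y+\delta_x$. Up to a density between $1/C$ and $C$, the measure $W_R(\xi;\cdot)$ on $A\times B$ is then a multiple of $\nu_A\otimes\nu_B$, where
\[
\nu_A=\delta_x+\sum_{x'\in\eta}r(\eta;x',x)\delta_{x'},\qquad \nu_B(dy')=r(\eta;y,y')dy' .
\]
For $M>2$ consider the inequalities
\begin{align*}
\nu_A(|x'-x|<1/R)&\le M\,\nu_A(1/R\le|x'-x|\le M/R),\\
\nu_B(|y'-y|<1/R)&\le M\,\nu_B(1/R\le|y'-y|\le M/R).
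\end{align*}
The left sides are almost everywhere finite, by \eqref{bal}, and the right sides increase to infinity with $M$. In the original coordinates these are translation covariant conditions which do not involve $R$. The first fails with $\mu$-probability tending to $0$ as $M\to\infty$, and the second fails with Palm probability tending to $0$. Since $n^{-1}\eta(B)$ is bounded in $L^2$, the $\P_R^*$-measure of either failure tends to $0$, uniformly in large $R$. Also, the measure of the set where $x$ or $y$ lies within $M/R$ of the boundary of its cube is $O(M/R)$.

Outside these exceptional sets, the product structure gives
\[
W_R(N_{1/R}(z))\le CM^2\sum_{j\vee k\ge\log_2(R/M)}W_R(D_{jk}(z)).
\]
By \eqref{bad} and \eqref{Djk}, the right side tends to $0$ in measure as $R\to\infty$. Letting $M\to\infty$ proves the claim of this step.

If $D_{jk}(z)$ meets $N_\delta(z)$, then $2^{-(j\vee k)}<\delta$. The two steps therefore bound the upper limit in the lemma by $Ce^{-ca}+Ce^{2a}\delta^c/\lambda$. We optimize over $a$ and decrease $c$.
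\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Condition (A.4) gives $\E[X^R(f)^2]\le\sigma(f,f)$. Hence $X^R$ is tight in $S$, and by (A.3) its law converges to $\P$. By \eqref{bal}, $\E W_R=dz$. Let $(X,W')$ be a subsequential limit of $(X^R,W_R)$. We must show that $W'=W(X)$, and it is enough to do so in the interior of each $A\times B$.

Lemma \ref{near} with $\delta=1$ reads
\begin{equation}\label{ui}
\limsup_{R\to\infty}\E[W_R(A\times B);\,W_R(A\times B)>\lambda]\le C\lambda^{-c}.
\end{equation}
This is the uniform integrability. We can thus pass to the limit in \eqref{bal}, and \eqref{gbal} holds with $W'$ in place of $W(X)$.

Let $\cG_m$ be generated by the variables $X(f)$, where $f$ is a Schwartz function with frequencies in $\{|k|\le m\}$. Let $\varphi\ge0$ be continuous, with compact support in the interior of $A\times B$. By \eqref{gbal} for $W'$ and the Cameron--Martin formula, $\E[W'(\varphi)|\cG_m]=W^m(\varphi)$. Letting $m\to\infty$,
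\begin{equation}\label{cond}
\E[W'(\varphi)\,|\,X]=W(\varphi).
\end{equation}

Let $\Delta=\{x=x'\}\cup\{y=y'\}$. Let $\Psi\ge0$ be continuous, with compact support in the interior of $(A\times B)^2\setminus\Delta$. By \eqref{two}, \eqref{count} and Fatou's lemma, for bounded continuous $G\ge0$,
\[
\E[G(X)\,W'\otimes W'(\Psi)]\le\iint\Psi\kappa\,\E[G(X-v_z-v_{z'})]\,dzdz' .
\]
The Cameron--Martin formula turns this into
\[
\E[W'\otimes W'(\Psi)\,|\,\cG_m]\le\iint\Psi\,\kappa\,e^{-\sigma(g_z^m,g_{z'}^m)}\,W^m(dz)W^m(dz').
\]
As $m\to\infty$ we obtain $\E[W'\otimes W'(\Psi)|X]\le W\otimes W(\Psi)$.

Lemma \ref{near} and lower semicontinuity show that
\[
\E\int_{A\times B}\{1\wedge W'(N_\delta(z))\}\,W'(dz)\to0\qquad(\delta\to0).
\]
So $W'\otimes W'$ does not charge $\Delta$ in $(A\times B)^2$. Let $\Psi$ increase to $(\varphi\otimes\varphi)\1_{\Delta^c}$. We get $\E[W'(\varphi)^2|X]\le W(\varphi)^2$. Together with \eqref{cond}, this says that the conditional variance of $W'(\varphi)$ vanishes. Hence $W'=W(X)$.

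It remains to prove \eqref{qmom}. By \eqref{ui}, $W(A\times B)\in L^q$ for some $q>1$. The law of $W$ is translation invariant, and $W(sA\times sB)$ has the law of $s^{2d}W(A\times B)$. The set in \eqref{qmom} is covered by products of disjoint dyadic cubes whose distance is comparable to their side. Only finitely many shapes occur, and $O(2^{dk})$ of the products have side $2^{-k}$. Its mass therefore has $L^q$-norm at most $C\sum_k2^{dk}2^{-2dk}<\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By \eqref{bal}, $\fE_R$ is a pure jump form without killing, and its symmetric jump measure is $\mu_R(d\xi)c_R(\xi;dz)$, where $c_R=\psi\,(\ell_R+W_R)$. We use two standard consequences; see \cite[Chapters 4 and 6]{CF}. The jumps of $\Xi^R$ are of the form $v_z$, and their counting measure $\cN^R$ has the compensator $c_R(\Xi^R_t;dz)dt$. For $f\in C_0^\infty$, the martingale part of $X_t^R(f)$ is the compensated sum of its jumps.

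In the next lemma $(Y,c)$ is either $(\Xi^R,c_R)$, or a solution together with $c=\psi\,(dz+W)$.

\begin{lemma}\label{LZ}
Let $\theta(s,Y,z)$ take values in a Hilbert space. Suppose that $\theta(s,Y+v_z,\bar z)=-\theta(s,Y,z)$ and $\E\int_0^T\!\int\|\theta\|\,c(Y_s;dz)ds<\infty$. Let $J_t(\theta)$ be the sum of $\theta(s,Y_{s-},z)$ over the jumps up to time $t$. Then
\[
\E\sup_{t\le T}\|J_t(\theta)\|^2\le C\,\E\int_0^T\!\!\int\|\theta(s,Y_s,z)\|^2c(Y_s;dz)ds,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Write $J_t=M_t+I_t$, where $I_t=\int_0^t\!\int\theta\,c\,ds$ and $M$ is a martingale. Let $\hat M$ be the corresponding martingale for the reversed process on $[0,T]$ and the function $\theta(T-s,\cdot,\cdot)$. Time reversal changes the sign of the sum and preserves the integral. Hence $-J_t=\hat M_T-\hat M_{(T-t)-}+I_t$, so that
\begin{equation}\label{fb}
2J_t=M_t-(\hat M_T-\hat M_{(T-t)-}).
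\end{equation}
Doob's inequality gives the result.
\end{proof}

Put $X^{R,L}_t=X_0^R+\int_{(0,t]\times K_L}v_z\,\cN^R(ds,dz)$. We have $\E c_R=2\psi\,dz$. By Lemma \ref{LZ}, \eqref{vS} and (B.1), $X^{R,L}$ is Cauchy as $L\to\infty$. The Lyons--Zheng decomposition \cite[Section 6.7]{CF} states that \eqref{fb} holds with $X^R_t(f)-X^R_0(f)$ in place of $J_t$, and with its martingale part in place of $M$. This identifies the limit as $X^R$. Thus, uniformly in $R$,
\begin{equation}\label{approx}
\E\sup_{t\le T}\|X^R_t-X^{R,L}_t\|_S^2\le CT\int_{Z\setminus K_L}\|v_z\|_S^2\,\psi\,dz\ \longrightarrow\ 0\qquad(L\to\infty).
\end{equation}

The intensity of $\cN^R$ is $2\psi\,dtdz$, so $(X_0^R,\cN^R)$ is tight. Let $(X_0,\cN)$ be a subsequential limit. Put $\lambda_R=c_R(\xi;K_L)$. By the compensation formula, the expected number of jumps in $(0,T]\times K_L$ which are preceded by another such jump within time $\tau$ is at most
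\[
T\big(\E[\lambda_R;\lambda_R>M]+M\tau\,\E\lambda_R\big)\qquad\text{for every }M>0 .
\]
By Theorem \ref{T4}, this can be made small uniformly along the sequence, by taking $M$ large and then $\tau$ small. Hence $\cN$ has at most one atom at each time. Its intensity is at most $2\psi\,dtdz$, so it has no atoms at fixed times or on $\partial K_L$.

It follows that $X^{R,L}$ converges in $D([0,\infty),S)$ to $X_0+\int_{(0,t]\times K_L}v_z\,\cN(ds,dz)$, jointly in $L$. By \eqref{approx} and Fatou's lemma, these limits converge locally uniformly in probability to a c\`adl\`ag process $X$, and $X^R\to X$ in law. The jump measure of $X$ is $\cN$. Properties (1) and (3) of Definition \ref{sol} follow.

To prove (2), let $\varphi$ be continuous with compact support in $Z$. By Theorem \ref{T4}, for each $\e>0$ there is a bounded continuous function $G$ on $S$ with
\[
\E\Big|\int\varphi\psi\,\{dz+W(X;dz)\}-G(X)\Big|<\e,\qquad \limsup_{R\to\infty}\E|c_R(\xi;\varphi)-G(X^R)|<\e .
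\]
Here we first approximate $\varphi\psi$ in $L^1(dz)$ by continuous functions. This is allowed because $\ell_R$, $W_R$ and $W$ all have mean $dz$. The martingales
\[
\int_{(0,t]\times Z}\varphi\,d\cN^R-\int_0^tc_R(\Xi_s^R;\varphi)ds
\]
are bounded in $L^2$ for each $t$. By stationarity and the above approximation, they converge jointly with $X^R$ to the corresponding expression for $X$. That expression is therefore a martingale, which proves (2).

Finally, if $\int v_z(f)^2\psi\,dz>0$, then $X_t(f)$ is c\`adl\`ag and has jumps with positive probability. A stochastically continuous, separable, stationary Gaussian process is either continuous or unbounded on every interval \cite{Bel}. So $X_t(f)$ is not a Gaussian process. \qed

\section{Proof of Theorem \ref{T2}}

The rates are unbounded and each of them depends on the whole field. We compare an arbitrary solution with finite dimensional chains, and average over the size of the region in which these chains jump. Throughout this section all jumps satisfy $|x-y|\le1$.

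Fix $t_0\ge0$ and $t>0$. Let $F$ be a bounded Lipschitz function of finitely many variables $X(f_i)$, where each $f_i$ is a Schwartz function with compactly supported Fourier transform. Consider pairs $(X,G)$, where $X$ is a solution and $G$ is a bounded function of its path up to time $t_0$. We prove the following statement.

\medskip\noindent
$(*)$ \emph{For any finite family of such pairs, there are bounded functions $F_N$ on $S$ such that $\E[GF(X_{t_0+t})]=\lim_N\E[GF_N(X_{t_0})]$ for every pair in the family.}
\medskip

Applied to $(X,G)$ and $(X,\E[G|X_{t_0}])$, it gives the Markov property. Applied to two solutions, it shows by induction on the number of times that their finite dimensional distributions agree. So $(*)$ and Theorem \ref{T1} imply Theorem \ref{T2}.

Let $L\ge4$ and $Z_L=\{z;\ |x|,|y|\le L\}$. Let $V$ be a finite dimensional space of Schwartz functions with frequencies in $\{|k|\le m\}$, which contains the $f_i$. For a $\sigma$-orthonormal basis $(e_i)$ of $V$ put
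\[
a(X)=(X(e_i))_i,\qquad b_z=(v_z(e_i))_i,\qquad \pi_a(dz)=\1_{Z_L}\psi\,e^{-a\cdot b_z-|b_z|^2/2}dz .
\]
By \eqref{gbal}, $\pi_{a(X)}=\E[\1_{Z_L}\psi W\,|\,a(X)]$.

Let $(a_s)$ be the chain with two kinds of jumps $a\to a+b_z$. The first kind has rate $\1_{Z_L}\psi\,dz$, and the second kind has rate $\pi_a(dz)$. The chain is reversible for the standard Gaussian law. Since $\int_{Z_L}b_z\psi\,dz=0$ and $(2\tau+1)e^{-\tau}\le2$ for real $\tau$, its generator satisfies $\mathcal L|a|^2\le C_{V,L}-\pi_a(Z)$. So it does not explode, and
\begin{equation}\label{lyap}
\bar\pi_a:=\E_a\int_0^t\pi_{a_s}ds\qquad\text{satisfies}\qquad\bar\pi_a(Z)\le|a|^2+C_{V,L}\,t .
\end{equation}
Put $u(s,a)=\E_aF(a_s)$. Let $M_s(\varphi)$ be the compensated sum of $\varphi(z)$ over the jumps of the second kind up to time $s$.

\begin{lemma}\label{gir}
Let $w$ be a vector such that $\varphi(z')=w\cdot b_{z'}$ is bounded by $C_0$ on $Z_L$. Put $H=\int\varphi^2d\bar\pi_a$. Then for $s\le t$,
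\[
\big|u(s,a+w)-u(s,a)+\E_a[F(a_s)M_s(\varphi)]\big|\le\|F(\cdot+w)-F\|_\infty+C(H\wedge\sqrt H),
\]
where $C$ depends only on $C_0$ and $\|F\|_\infty$.
\end{lemma}

\begin{proof}
Starting from $a+w$ multiplies the rates of the second kind by $e^{-\varphi}$. By Girsanov's formula, $u(s,a+w)=\E_a[F(a_s+w)D]$, where $\E_aD=1$ and
\[
\log D=-M_s(\varphi)-I,\qquad I=\int_0^s\!\!\int(e^{-\varphi}-1+\varphi)\,d\pi_{a_{s'}}ds'\ge0 .
\]
The variable $D-1-\log D$ is nonnegative and has mean $\E_aI\le CH$. Hence $\E_a|D-1+M_s(\varphi)|\le CH$. Since $\E_aM_s(\varphi)^2\le H$, the same expectation is also at most $2+\sqrt H$.
\end{proof}

By this lemma and \eqref{lyap}, $|u(s,a+w)-u(s,a)|\le C_{V,L}(1+|a|)|w|$. Also $\partial_su=\mathcal Lu$ is continuous. By (B.2) and Definition \ref{sol}, the increments of $a(X_s)$ are absolutely convergent sums of jumps. We can therefore apply the chain rule to $u(t-s,a(X_{t_0+s}))$. Compensating the jumps in $Z_L$, we get
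\begin{equation}\label{duh}
\E\big[G\{F(X_{t_0+t})-u(t,a(X_{t_0}))\}\big]=\E[G\,J(\theta^L)]+\mathrm{Err}.
\end{equation}
Here $J$ is the sum over the jumps in the time interval $(t_0,t_0+t]$, and
\begin{gather*}
\theta^L(s,X,z)=\1(z\notin Z_L)\,\nabla_zu,\qquad \nabla_zu=u(t-s,a(X)+b_z)-u(t-s,a(X)),\\
\mathrm{Err}=\int_0^t\E\Big[\{G_s(X)-\E[G_s(X)|a(X)]\}\int_{Z_L}\nabla_zu\ \psi\,W(X;dz)\Big]ds,
\end{gather*}
with $G_s(X)=\E[G|X_{t_0+s}=X]$.

For each $L$ we now choose $V$. We first take $m$ large. We then take $V$ large, along an increasing sequence whose union is dense among the elements of $\cH$ with frequencies in $\{|k|\le m\}$. By martingale convergence and dominated convergence, we can achieve $|\mathrm{Err}|\le1/L$ for all pairs in the given family.

The same choice controls $b_z\cdot b_{z'}=v_z(P_Vg_{z'}^m)$, where $P_V$ is the orthogonal projection in $\cH$. Indeed, $P_Vg_{z'}^m\to g_{z'}^m$ in $\cH$, uniformly in $z'\in Z_L$. For $f\in\cH$ with frequencies in $\{|k|\le m\}$, we have $v_z(f)^2\le C_m\sigma(f,f)$, and Plancherel's formula gives $\int v_z(f)^2\psi\,dz\le C\sigma(f,f)$. Combine these facts with \eqref{gm}. On the set $\{|x|\ge L+4,\ z'\in Z_L\}$, the difference $b_z\cdot b_{z'}-\log\kappa(z,z')$ can be made as small as we wish, both uniformly and in $L^2(\psi dz\otimes\psi dz')$. On this set $|\log\kappa|\le C|x-x'|^{-2}$. Since $d\le2$, we may thus assume that $|b_z\cdot b_{z'}|\le C$ there, and that
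\begin{gather}
|b_z\cdot b_{z'}|\le C|x-x'|^{-2}\qquad\text{for }L+4\le|x|\le3L,\ z'\in Z_L,\label{b1}\\
\int_{|x|>3L}\int_{Z_L}(b_z\cdot b_{z'})^2\,\psi(z')dz'\,\psi(z)dz\le C.\label{b2}
\end{gather}
These constants do not depend on $L$.

\begin{lemma}\label{avg}
The functions $\bar\theta_N=N^{-1}\sum_{L=N+1}^{2N}\theta^L$, $N\ge4$, are bounded in $L^2(ds\otimes\P\otimes\psi dz)$.
\end{lemma}

\begin{proof}
Fix $s$. For $|x|\ge L+4$ we apply Lemma \ref{gir} with $w=b_z$, and write $H_z$ for $H$. The term $\|\nabla_zF\|_\infty$ is a fixed element of $L^2(\psi dz)$, and we disregard it. On $\{|x|>3L\}$ the rest of $\theta^L$ is at most $C\sqrt{H_z}$, which has bounded norm by \eqref{b2}.

It remains to consider $L-1<|x|\le3L$. Put
\[
\theta_1^L=-\1(L+4\le|x|\le3L)\,\E_a[F(a_{t-s})M_{t-s}(b_z\cdot b)],
\]
and let $\theta_2^L$ be the remaining part of $\theta^L$. By \eqref{qmom}, Jensen's inequality and the stationarity of the chain,
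\begin{equation}\label{piq}
\|\bar\pi_a(\{x'\in Q\})\|_{L^q(\P)}\le C\qquad\text{for all unit cubes }Q.
\end{equation}
With \eqref{b1}, this gives $\|H_z\|_{L^q}\le C(|x|-L)^{-2}$ for $L+4\le|x|\le3L$. Since $H\wedge\sqrt H\le H^{q/2}$ and $\theta^L$ is bounded,
\[
\|\theta_2^L(s,\cdot,z)\|_{L^2(\P)}\le C(2+|x|-L)^{-q}\,\1(L-1<|x|\le3L).
\]
This is summable in $L$. The average of the $\theta_2^L$ is thus $O(1/N)$ in $L^2(\P)$, and it is supported in $\{|x|\le6N\}$. Its norm is bounded because $d\le2$.

For $\theta_1^L$ we use the bands
\[
B_{L,p}=\{z;\ p\le|x|-L<2p,\ |x|\le3L\},\qquad p=4,8,16,\dots,\quad p\le4N.
\]
By duality and the isometry for $M$, the integral $\int_{B_{L,p}}(\theta_1^L)^2\psi\,dz$ is at most $\|F\|_\infty^2$ times the squared norm of the operator from $L^2(B_{L,p},\psi dz)$ to $L^2(\bar\pi_a)$ with kernel $b_z\cdot b_{z'}$. By \eqref{b1} and Schur's test, this squared norm is at most
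\[
C\log\frac{8N}p\ \sup_{z\in B_{L,p}}\Gamma(x),\qquad\text{where}\quad\Gamma(x)=\int|x-x'|^{-2}\,\bar\pi_a(dz').
\]
By \eqref{piq}, $\|\Gamma(x)\|_{L^q}\le C\log(8N/p)$. The function $\Gamma$ changes by a bounded factor when $x$ moves a distance at most $p$ within the band. So the supremum is comparable to a maximum over at most $CN/p$ points, and
\[
\E\int_{B_{L,p}}(\theta_1^L)^2\psi\,dz\le C(N/p)^{1/q}\log^2(8N/p).
\]
For fixed $p$, a jump $z$ lies in at most $p$ of the bands $B_{L,p}$. By Schwarz's inequality,
\[
\Big\|\frac1N\sum_L\theta_1^L\1_{B_{L,p}}\Big\|^2\le C(p/N)^{1-1/q}\log^2(8N/p).
\]
Since $q>1$, the square roots have a bounded sum over dyadic $p\le4N$.
\end{proof}

The functions $\bar\theta_N$ vanish for $|x|\le N-1$. By Lemma \ref{avg} they therefore converge weakly to zero. They are antisymmetric and integrable in the sense of Lemma \ref{LZ}. For such $\theta$, \eqref{gbal} gives $\E\int\theta^2c(X;dz)=2\E\int\theta^2\psi\,dz$. So, by Lemma \ref{LZ}, $\theta\mapsto\E[GJ(\theta)]$ is a bounded linear functional on the space of these $\theta$. Hence $\E[GJ(\bar\theta_N)]\to0$. Averaging \eqref{duh} over $N<L\le2N$ proves $(*)$, with $F_N$ the average of the functions $u(t,a(\cdot))$. \qed

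\section{Proof of Theorem \ref{T3}}

A \emph{cylinder function} will mean a Lipschitz function of finitely many variables $X(f_i)$ with $f_i\in C_0^\infty(\R^d)$. Put
\[
\psi_\alpha=|x-y|^{-d-\alpha},\qquad \fE(F)=\int\E[(\nabla_zF(X))^2]\,\psi_\alpha\,dz .
\]
For a cylinder function, $(\nabla_zF)^2\le C\sum_iv_z(f_i)^2$, which is integrable against $\psi_\alpha dz$. Hence (A.3), (B.1) and the convergence $\ell_R\to dz$ give $\limsup_R\fE_R(F(X^R),F(X^R))\le C\fE(F)$. By the spectral theorem,
\[
\limsup_{R\to\infty}\E[\{F(X^R_t)-F(X^R_0)\}^2]\le Ct\,\fE(F).
\]
By (A.3) and stationarity, it therefore suffices to approximate $X(f)$ in $L^2(\P)$ by cylinder functions $F$ with $\fE(F)\to0$.

The idea is that, for large $\beta$, a jump leaves two logarithmic singularities which the Gaussian field does not have. The next lemma constructs functions which detect them at a bounded cost.

\begin{lemma}\label{det}
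Let $\beta\ge d+\max(d,\alpha)$, and let $A,B$ be disjoint closed dyadic cubes of side $2^{-k_0}$, $k_0\ge1$. There are cylinder functions $0\le F_N\le1$ and a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(1)] $F_N\to0$ in $L^2(\P)$.
\item[(2)] Every weak limit point of $\nabla F_N$ in $L^2(\P\otimes\psi_\alpha dz)$ vanishes for $z\notin A\times B$, and is at least $c$ for $z\in A\times B$.
\item[(3)] $\sup_N\fE(F_N)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For dyadic cubes put $Y_Q=-X(h_Q)$ if $Q\subset A$, and $Y_Q=X(h_Q)$ if $Q\subset B$. If $Q$ has side $2^{-N}$, let $Q_k$ be its ancestor of side $2^{-k}$, and put
\[
T_Q=\min\Big\{\min_{k_0\le k\le N}\big(Y_{Q_k}-\gamma k+\sqrt N\big),\ \ Y_Q-\gamma N-2\sqrt N\Big\}.
\]
We define
\[
F_N=\max_{Q\subset A,\ Q'\subset B}\ (T_Q\wedge T_{Q'}\wedge1)^+,
\]
where $Q$ and $Q'$ have side $2^{-N}$.

Suppose that $Q$ has side $2^{-k}$ and $Q'$ has side $2^{-N}$, and that one lies in $A$ and the other in $B$. By \eqref{h2} and the exponential Chebyshev inequality,
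\begin{equation}\label{tail}
\P(Y_Q\ge\gamma k+\lambda,\ Y_{Q'}\ge\gamma N+\lambda')\le C\,2^{-\beta(k+N)/2}e^{-\lambda-\lambda'} .
\end{equation}
The same inequality for a single cube gives, for each fixed $M$,
\begin{equation}\label{none}
\P\big(\max_QT_Q>-M\big)\le C_M2^{(d-\beta/2)N}e^{-2\sqrt N}\to0 .
\end{equation}
This proves (1).

\emph{Proof of (2).} If $y\notin B$, adding $v_z$ increases the variables $Y_Q$, $Q\subset B$, by at most a constant depending on $z$. The same holds in $A$ if $x\notin A$. By \eqref{none}, $F_N(X+v_z)\to0$ in probability for $z\notin A\times B$.

Now let $z\in A\times B$, and take $Q\ni x$ and $Q'\ni y$. Adding $v_z$ increases both $Y_{Q_k}$ and $Y_{Q'_k}$ by $\gamma k+O(1)$. By \eqref{h2}, the Gaussian process $N^{-1/2}(Y_{Q_k},Y_{Q'_k})$, linearly interpolated in the time $k/N$, converges to a pair of independent Brownian motions of variance $\gamma$. Tightness follows from $\E(Y_{Q_k}-Y_{Q_l})^2\le C|k-l|$. The limit is independent of $X$, since $\sigma(h_Q,f)$ is bounded for each fixed $f$.

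Let $c>0$ be the probability that both Brownian motions stay above $-1$ on $[0,1]$ and end above $2$. Then $\liminf_N\E[G(X)F_N(X+v_z)]\ge c\,\E G(X)$ for bounded continuous $G\ge0$. Integration in $z$ proves (2).

\emph{Proof of (3).} Write $s=|x-y|$ and $s_0=\min\{2^{-k_0},\mathrm{dist}(A,B)\}/20$. Only jumps with an end point in a fixed bounded set affect $F_N$. Those with $s\ge s_0$ have finite $\psi_\alpha dz$-measure, so their contribution is bounded.

Let $s<s_0$. For $Q$ of side $2^{-N}$ put $\rho_Q=|y-c_Q|+2^{-N}$, and call $Q$ \emph{close} if $\rho_Q<4s$. If $Q$ is not close, then \eqref{h1} gives
\begin{equation}\label{far}
|v_z(h_{Q_k})|\le C\,\frac s{\rho_Q}\,\1(\rho_Q\le4)\qquad\text{for all }k_0\le k\le N .
\end{equation}
Call a pair $(Q,Q')$ \emph{active} if $T_Q\wedge T_{Q'}>0$ at $X$ or at $X+v_z$. Only active pairs can change the maximum defining $F_N$. Hence
\[
(\nabla_zF_N)^2\le\1(\text{some active pair contains a close cube})+C\sum\Big\{\frac{s^2}{\rho_Q^2}\1(\rho_Q\le4)+\frac{s^2}{\rho_{Q'}^2}\1(\rho_{Q'}\le4)\Big\},
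\]
where the sum is over the active pairs without a close cube.

By \eqref{far} and \eqref{tail}, a pair without a close cube is active with probability at most $C2^{-\beta N}e^{-4\sqrt N}$. Since $\alpha<2$,
\[
\int\frac{s^2}{\rho_Q^2}\1(4s\le\rho_Q\le4)\,\psi_\alpha dz\le C\int\rho_Q^{-\alpha}\1(\rho_Q\le4)\,dy\le CN2^{(\alpha-d)^+N}.
\]
There are at most $C2^{2dN}$ pairs. So the sum contributes to $\fE(F_N)$ at most
\begin{equation}\label{e1}
CN\,2^{(2d+(\alpha-d)^+-\beta)N}e^{-4\sqrt N}.
\end{equation}

Suppose next that an active pair contains a close cube. Call this cube $Q$, whether it lies in $A$ or in $B$. The other cube $Q'$ is not close. Let $k$ be the largest integer at most $N$ with $2^{-k}\ge s$. Then $k\ge k_0$, and $s$ is comparable to $2^{-k}$ because $s>2^{-N}/4$. Given $z$, there is a bounded number of choices for $Q_k$, and $|v_z(h_{Q_k})|\le C$ by \eqref{h1}. Activity therefore implies
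\[
Y_{Q_k}\ge\gamma k-\sqrt N-C,\qquad Y_{Q'}\ge\gamma N+2\sqrt N-C .
\]
The relevant jumps with a given $k$ have $\psi_\alpha dz$-measure at most $C2^{\alpha k}$. We use \eqref{tail} and sum over $Q'$ and $k$. The indicator contributes at most
\begin{equation}\label{e2}
C\sum_{k=k_0}^N2^{\alpha k}\,2^{dN}\,2^{-\beta(k+N)/2}e^{-\sqrt N}\le CN\big\{2^{(d-\beta/2)N}+2^{(d+\alpha-\beta)N}\big\}e^{-\sqrt N}.
\end{equation}
Both \eqref{e1} and \eqref{e2} tend to zero when $\beta\ge d+\max(d,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal Z$ be the set of limits in $L^2(\P\otimes\psi_\alpha dz)$ of sequences $\nabla F_N$, where the $F_N$ are cylinder functions tending to zero in $L^2(\P)$. It is a closed linear subspace.

Let $A,B$ be as in Lemma \ref{det}, and let $\Theta$ be a weak limit point of the sequence $\nabla F_N$ constructed there. By Mazur's lemma there are convex combinations $\tilde F_N$ such that $\tilde F_N\to0$ and $\nabla\tilde F_N\to\Theta$ strongly. Put $\hat F_N=(\tilde F_N/c)\wedge1$. Then $\hat F_N\to0$, and $\nabla\hat F_N\to\1_{A\times B}$ locally in measure. Since $|\nabla\hat F_N|\le|\nabla\tilde F_N|/c$, the convergence holds in $L^2$. Thus $\1_{A\times B}\in\mathcal Z$.

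These indicators span a dense subspace of $L^2(Z,\psi_\alpha dz)$. Hence $\mathcal Z$ contains the function $z\mapsto v_z(f)$, which is the gradient of $X(f)$. So there are cylinder functions $F'_N\to0$ in $L^2(\P)$ with $\fE(X(f)-F'_N)\to0$. This is the required approximation.
\end{proof}

\end{document}
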